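\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\newcommand{\pr}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Explicit approximately Hadamard matrices]{Explicit approximately Hadamard matrices\\ and Riesz bases in random frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong and Rudelson proved that in every dimension there is a square matrix with $\pm1$ entries whose condition number is below an absolute constant. We give a one-page proof of this theorem which uses only elementary linear algebra. The matrices are explicit, are built from the tensor powers of a single $4\times4$ matrix, and have condition number at most $36$.

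We also give a short derivation of the resulting theorem on random frames: exponentially many random vectors with independent, identically distributed, symmetric, non-degenerate coordinates are very likely to contain exponentially many disjoint Riesz bases.
\end{abstract}

\maketitle

\section{Introduction and main results}

Vectors $X_1,\ldots,X_N\in\R^n$ form a \emph{frame} with constant $R$ if, for some $K>0$,
\[
 K\norm{x}_2^2\le\sum_{j=1}^N\pr{x}{X_j}^2\le RK\norm{x}_2^2
 \qquad\text{for all }x\in\R^n.
\]
A frame with exactly $n$ vectors is a \emph{Riesz basis}. One wants $R$ to be independent of the dimension, since this makes the recovery of $x$ from noisy values of $\pr{x}{X_j}$ stable. If $A$ is the matrix with columns $X_1,\ldots,X_N$, the best constant $R$ is the square of the \emph{condition number}
\[
 \kappa(A)=\frac{s_{\max}(A)}{s_{\min}(A)},
\]
the ratio of the extreme singular values of $A$. Looking for Riesz bases in a frame therefore means looking for well-conditioned square submatrices.

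Dong and Rudelson \cite{DR} showed that a random frame of exponential size contains many Riesz bases. The following is their Theorem 1.1, with numerical values for three of its four constants. We write $[N]=\{1,\ldots,N\}$, and $A_I$ for the matrix formed by the columns of $A$ indexed by $I$.

\begin{theorem}\label{thm:frames}
Let $\xi$ be a symmetric random variable which is not almost surely zero. There is $C>0$, depending only on the law of $\xi$, for which the following holds. Let $n\in\N$ and $N\ge\exp(Cn)$, and let $A$ be an $n\times N$ matrix filled with independent copies of $\xi$. Then, with probability at least $1-\exp(-e^n)$, there are $L=\lceil e^n\rceil$ disjoint sets $I_1,\ldots,I_L\subset[N]$ such that
\[
 |I_j|=n\quad\text{and}\quad\kappa(A_{I_j})<150\qquad\text{for all }j\in[L].
\]
\end{theorem}

The method of \cite{DR}, which we keep, is to search $A$ for columns close to those of a fixed well-conditioned matrix $V$. As $\xi$ may be a random sign, $V$ has to have $\pm1$ entries, and the difficulty lies in producing it. The ideal choice is an \emph{Hadamard matrix}, a square matrix of signs with orthogonal rows. Tensor products give such matrices in the dimensions $2^k$ \cite{Syl}, but there are none when $n>2$ is not divisible by $4$. The central result of \cite{DR}, Theorem 1.2 there, provides a substitute in every dimension: an \emph{approximately Hadamard matrix}, whose entries are $\pm1$ and whose singular values lie between two absolute positive multiples of $\sqrt n$.

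We know of three earlier approaches to this result. The original proof uses Gauss sums, Vinogradov's theorem with almost equal primes, an asymptotic existence theorem for Hadamard matrices, and norm estimates for random matrices. Steinerberger \cite{St} obtained circulant examples from the deep theorem of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST} on flat Littlewood polynomials; an ultraflat version of that theorem is announced in \cite{OAI}. The simplest argument, and the closest to ours, is due to Alexeev, Jasper and Mixon \cite{AJM}. They take an Hadamard matrix of order slightly above $n$, turn a corner of it into an $n\times n$ orthogonal matrix with small entries, round the entries to signs at random, and apply the matrix Bernstein inequality. The initial order is $n+o(\sqrt n)$, and is supplied by an existence theorem such as Craigen's \cite{Cr}. Their argument also shows that the condition number can tend to $1$ as $n\to\infty$. We do not recover this refinement or the circulant structure.

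Our aim is to prove the theorem of Dong and Rudelson with no number theory, no probability, and no quoted existence result. The same construction works for all $n$, small or large.

\begin{theorem}\label{thm:hadamard}
For every $n\in\N$ there is an explicit matrix $V\in\{-1,1\}^{n\times n}$ such that
\[
 \frac{\sqrt n}{18}\le s_{\min}(V)\le s_{\max}(V)\le4\sqrt n
 \qquad\text{and}\qquad\kappa(V)\le36.
\]
\end{theorem}

The idea is that a lower bound on a quadratic form, unlike a lower bound on singular values, passes to all principal submatrices. Suppose that $\sqrt m\,U$ is an Hadamard matrix of order $m$ and that $U^3=I$. The Schur complement of the upper left block in
\[
 \begin{pmatrix}U&U^\top\\U^\top&-U^\top\end{pmatrix}
\]
is $-(I+U^\top)$. Cube roots of unity have real part at least $-1/2$, so the quadratic form of $I+U^\top$ is at least $1/2$ on the unit sphere. Hence we may cut the second block row and column down to any size and still have a well-conditioned matrix. This gives all dimensions from $m$ to $2m$. Two more block rows and columns extend the range to $4m$, which is enough because $U$ exists whenever $m$ is a power of $4$.

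The ingredients have precedents. Brent, Osborn and Smith \cite{BOS} bordered an Hadamard matrix and estimated the Schur complement in order to find sign matrices with large determinant; their border is thin and random. The argument of \cite{AJM} also inverts a matrix of the form $I-F$, with $F$ a corner of a normalized Hadamard matrix of order $m$. There $F$ has fewer than $\sqrt m$ rows, whereas the relation $U^3=I$ lets us use corners of any size. Normalized Hadamard matrices satisfying this relation are known in the theory of mutually unbiased bases, see Gow \cite{Gow}.

We prove Theorem \ref{thm:hadamard} in Section \ref{sec:hadamard} and deduce Theorem \ref{thm:frames} in Section \ref{sec:frames}. The companion result \cite[Theorem 1.3]{DR}, that exponentially many columns are necessary when $\xi$ is subgaussian, does not involve approximately Hadamard matrices, and we do not revisit it.

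\section{Construction of approximately Hadamard matrices}\label{sec:hadamard}

Below, $\norm{\cdot}$ is the operator norm and $I$ is the identity matrix of the appropriate size. We begin with the building block.

\begin{lemma}\label{lem:U}
Let $m=4^k$, where $k\ge0$ is an integer. There is an $m\times m$ orthogonal matrix $U$ with entries $\pm m^{-1/2}$ such that $U^3=I$ and
\begin{equation}\label{eq:form}
 \pr{Uy}{y}\ge-\tfrac12\norm{y}_2^2\qquad\text{for all }y\in\R^m.
\end{equation}
\end{lemma}

\begin{proof}
The matrix
\[
 Q=\frac12\left(\begin{array}{rrrr}
 -1&1&1&1\\
 -1&-1&1&-1\\
 -1&-1&-1&1\\
 -1&1&-1&-1
 \end{array}\right)
\]
is orthogonal and satisfies $Q+Q^\top=-I$. Multiplying by $Q$ gives $Q^2=-I-Q=Q^\top$, so $Q^3=I$. The tensor power $U=Q^{\otimes k}$, with $U=(1)$ for $k=0$, is thus orthogonal, has entries $\pm2^{-k}$, and satisfies $U^3=I$. Any two of the three vectors $y,Uy,U^2y$ have inner product $\pr{Uy}{y}$, whence
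\[
 0\le\norm{y+Uy+U^2y}_2^2=3\norm{y}_2^2+6\pr{Uy}{y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hadamard}]
Choose $m=4^k$ with $m\le n<4m$, and write $n=tm+r$ with $t\in\{1,2,3\}$ and $0\le r<m$. With $U$ as in Lemma \ref{lem:U}, put
\[
 W=\begin{pmatrix}
 U&U&U&U^\top\\
 U&-U&U&U^\top\\
 U&U&-U&U^\top\\
 U^\top&U^\top&U^\top&-U^\top
 \end{pmatrix}.
\]
Let $M$ be the principal submatrix of $W$ on the first $tm$ and the last $r$ indices. Then $V=\sqrt m\,M$ is an $n\times n$ matrix of signs. Since $\sqrt n/2<\sqrt m\le\sqrt n$, it suffices to show that
\[
 \norm{M}\le4\qquad\text{and}\qquad\norm{M^{-1}}\le9.
\]
The first bound holds because $W$ is a $4\times4$ array of blocks of norm $1$. For the second we may assume $n>m$, as otherwise $M=U$.

The relations $U^2=U^\top$ and $U^3=I$ give
\[
 W=\begin{pmatrix}I\\I\\I\\U\end{pmatrix}U\begin{pmatrix}I&I&I&U\end{pmatrix}
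 -\diag\big(0,\,2U,\,2U,\,I+U^\top\big).
\]
Restricted to the chosen rows and columns, this identity reads
\begin{equation}\label{eq:M}
 M=\begin{pmatrix}I\\B\end{pmatrix}U\begin{pmatrix}I&C\end{pmatrix}
 -\begin{pmatrix}0&0\\0&D\end{pmatrix}.
\end{equation}
Here $B$ and $C$ are submatrices of a column and of a row of three orthogonal blocks, so $\norm{B},\norm{C}\le\sqrt3$. The matrix $D$ is block diagonal. It has $t-1$ blocks equal to $2U$ and, if $r>0$, one more block $D_0$, which is a principal submatrix of $I+U^\top$. Applying \eqref{eq:form} to vectors padded with zeros, we get $\pr{D_0y}{y}\ge\frac12\norm{y}_2^2$, and so $\norm{D_0y}_2\ge\frac12\norm{y}_2$, for all $y\in\R^r$. Hence $D$ is invertible and $\norm{D^{-1}}\le2$.

We can now write down the inverse of $M$:
\[
 M^{-1}=\begin{pmatrix}U^\top&0\\0&0\end{pmatrix}
 +\begin{pmatrix}C\\-I\end{pmatrix}D^{-1}\begin{pmatrix}-B&I\end{pmatrix}.
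\]
Indeed, by \eqref{eq:M}, multiplying the two summands by $M$ on the left produces
$\left(\begin{smallmatrix}I&0\\B&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&0\\-B&I\end{smallmatrix}\right)$, which add up to the identity. Therefore
\[
 \norm{M^{-1}}\le1+\sqrt{1+\norm{C}^2}\,\norm{D^{-1}}\sqrt{1+\norm{B}^2}
 \le1+2\cdot2\cdot2=9.\qedhere
\]
\end{proof}

\section{Well-conditioned submatrices of a random matrix}\label{sec:frames}

We deduce Theorem \ref{thm:frames} by the column matching argument of \cite[Section 3]{DR}, arranged as a sequence of independent trials. A single trial then only has to succeed with constant probability.

The one outside result we need is Hoeffding's inequality \cite[Theorem 2]{Hoe}: if $S$ is a sum of independent random variables taking values in intervals of lengths $\ell_i$, then
\begin{equation}\label{eq:hoeffding}
 \P(S-\E S\ge s)\le\exp\Big(-2s^2\Big/\sum_i\ell_i^2\Big)\qquad\text{for all }s>0.
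\end{equation}
We first record a standard net estimate, cf.\ \cite[Section 4.4]{Ver}.

\begin{lemma}\label{lem:noise}
Let $Y$ be an $n\times n$ matrix with independent centered entries, each taking values in an interval of length $2\delta>0$. Then $\norm{Y}\le8\delta\sqrt n$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a maximal $\frac14$-separated subset of the unit sphere. Comparing volumes gives $|\mathcal N|\le9^n$. Every unit vector is within $\frac14$ of $\mathcal N$, so
\[
 \norm{Y}\le\max_{x,y\in\mathcal N}\pr{Yx}{y}+\tfrac12\norm{Y}.
\]
For fixed unit vectors $x,y$, inequality \eqref{eq:hoeffding} applies with $\sum\ell_i^2=4\delta^2$ and yields $\P(\pr{Yx}{y}\ge4\delta\sqrt n)\le e^{-8n}$. The union bound finishes the proof, since $81^ne^{-8n}\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frames}]
The support of $\xi$ contains a positive number. Scaling does not affect condition numbers, so we may assume that this number is $1$. Set
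\[
 \delta=\frac1{300},\qquad p=\P(|\xi-1|\le\delta)>0,\qquad b=\lceil np^{-n}\rceil.
\]
Let $V$ be the matrix from Theorem \ref{thm:hadamard}, with columns $V_1,\ldots,V_n$.

One trial uses $n$ disjoint groups of $b$ columns of $A$. Call a column $X$ in the $j$-th group a \emph{match} if $\norm{X-V_j}_\infty\le\delta$. By the symmetry of $\xi$, each column is a match with probability $p^n$. The event $\mathcal E$ that every group contains a match thus satisfies
\[
 \P(\mathcal E)\ge1-n(1-p^n)^b\ge1-ne^{-n}\ge\tfrac12.
\]

Condition on $\mathcal E$, and let $G$ be the matrix whose $j$-th column is the first match in the $j$-th group. The groups are independent, and being a match constrains each coordinate separately. Hence the variables $V_{ij}G_{ij}$ are independent, and each has the law of $\xi$ conditioned on $|\xi-1|\le\delta$. Let $\mu\in[1-\delta,1+\delta]$ be their common mean. Lemma \ref{lem:noise} applies to $Y=G-\mu V$, so with conditional probability at least $1/2$,
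\[
 \kappa(G)\le\frac{\mu\,s_{\max}(V)+\norm{Y}}{\mu\,s_{\min}(V)-\norm{Y}}
 \le\frac{4(1+\delta)+8\delta}{(1-\delta)/18-8\delta}<150.
\]
Thus a trial finds an $n\times n$ submatrix with condition number below $150$ with probability at least $1/4$.

Take $C=6+\log(1/p)$. Since $b\le2np^{-n}$ and $N\ge e^{6n}p^{-n}$, the columns of $A$ suffice for
\[
 T=\left\lfloor\frac N{nb}\right\rfloor\ge\left\lfloor\frac{e^{6n}}{2n^2}\right\rfloor\ge32e^n
\]
trials on disjoint sets of columns. These trials are independent. By \eqref{eq:hoeffding} applied to the number of failures, at least $T/8$ of them succeed with probability at least
\[
 1-\exp(-T/32)\ge1-\exp(-e^n).
\]
As $T/8\ge\lceil e^n\rceil$, the successful trials supply the sets $I_1,\ldots,I_L$.
\end{proof}

\end{document}
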